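\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\p}{\partial}
\newcommand{\e}{{\rm e}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cod}{cod}

\title{Tau-Functions for the Generalized Drinfeld--Sokolov Hierarchies:\\ the Shortest Matrix-Resolvent Formula}
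\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubrovin, Valeri and Yang expressed the $N$-th logarithmic derivatives of tau-functions of the Drinfeld--Sokolov hierarchies as sums of $(N-1)!$ traces of matrix resolvents, and asked for an extension to the generalized Drinfeld--Sokolov hierarchies. We give this extension, with no regularity or semisimplicity assumption on the leading term of the Lax operator. Our formula is a sum of $(N-2)!$ nested commutators. For every generalized Drinfeld--Sokolov hierarchy of a simple Lie algebra $\g$, twisted or not, we determine the least number of terms in such a formula. For the loop algebra $\g((\lambda^{-1}))$ it is the $(N-1)$-th codimension of the Lie identities of $\g$, whose exponential growth rate is $\dim\g$. We also give a closed $N$-point formula for Lax hierarchies defined by an arbitrary splitting of a Lie algebra with a compatible cocycle.
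\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 37K10; 17B80; 17B67; 37K30

\section{Introduction}\label{sec:intro}

Let $\g$ be a finite-dimensional complex Lie algebra with a non-degenerate symmetric invariant bilinear form $(\cdot|\cdot)$. Let $\sigma$ be an automorphism of $\g$ that preserves the form and satisfies $\sigma^T=1$. Put $\epsilon=\e^{2\pi{\rm i}/T}$, denote by $\g_{\bar k}$ the $\epsilon^k$-eigenspace of $\sigma$, and consider the twisted loop algebra
\[
\tg=\widehat{\bigoplus_{k\in\mb Z}}\,\tg_k,\qquad \tg_k=\g_{\bar k}\lambda^k,
\]
in which infinitely many negative powers of $\lambda$ are allowed. Every completed centerless affine Kac--Moody algebra, with any of its gradations of type ${\bf s}$, is of this form with $\g$ simple \cite[Chapter~8]{Kac}. We write $X=X_++X_-$ according to $\tg=\tg_{\geq0}\oplus\tg_{<0}$. The 2-cocycle
\begin{equation}\label{eq:omega}
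\omega(X,Y)=\Res_\lambda(\p_\lambda X|Y),
\end{equation}
where $\Res_\lambda$ is the coefficient of $\lambda^{-1}$, vanishes on each of these two subalgebras.

\begin{Definition}\label{def:datum}
A \emph{Lax datum} consists of an element $\Lambda\in\tg_{\geq0}$, a finite-dimensional subspace $Q\subset\tg_{\geq0}$, and a Lie subalgebra $\mf n\subset Q\cap\tg_0$ acting nilpotently on $\g$, such that
\begin{equation}\label{eq:datum}
[\tg_{<0},\Lambda+q]_+\subset Q,\qquad [\mf n,\Lambda+q]\subset Q\qquad\text{for all } q\in Q.
\end{equation}
\end{Definition}

The two conditions only say that the flows and the gauge transformations below preserve the shape of the Lax operator
\[
\mc L=\p+\Lambda+q,\qquad \p=\p_x,\quad q=q(x)\in Q.
\]
Let $\mc A$ be the algebra of differential polynomials in the coordinates of $q$. Tensor products with $\tg$ are always completed in $\lambda^{-1}$. The elements of $\mc A$ that are invariant under the gauge transformations $\mc L\mapsto\e^{\ad\nu}\mc L$, with $\nu$ an $\mf n$-valued function, form a differential subalgebra $\mc W$.

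A \emph{resolvent} is an element $R\in\mc A\otimes\tg$ with $[\mc L,R]=0$. By Lemma~\ref{lem:unique}, it is determined by its \emph{vacuum value} $a=R|_{q=0}$, and we denote it by $R_a$. Fix an abelian subspace $\mf a\subset\tg_{\geq0}$ that consists of vacuum values and satisfies $\lambda^T\mf a\subset\mf a$. The associated hierarchy is
\begin{equation}\label{eq:flows}
\p_a\mc L=[(R_a)_+,\mc L],\qquad a\in\mf a.
\end{equation}
For $a,b,a_1,\dots,a_N\in\mf a$ and $N\geq2$, define
\begin{gather}
\Omega_{a,b}=\omega\big((R_a)_+,R_b\big),\qquad
\Omega_{a_1,\dots,a_N}=\p_{a_1}\cdots\p_{a_{N-2}}\Omega_{a_{N-1},a_N},\label{eq:Omega}\\
F_{a_1,\dots,a_N}=\sum_{k_1,\dots,k_N\geq0}\Omega_{\lambda^{Tk_1}a_1,\dots,\lambda^{Tk_N}a_N}\prod_{j=1}^N\lambda_j^{-Tk_j-1}.\label{eq:F}
\end{gather}
A family $\Omega_{a,b}$ is called a \emph{tau-structure} if it is symmetric and $\p_a\Omega_{b,c}=\p_b\Omega_{a,c}$.

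The matrix-resolvent method \cite{BDY16} computes the series \eqref{eq:F} from the resolvents alone. It was established for the untwisted Drinfeld--Sokolov (DS) hierarchies \cite{DS} in \cite{BDY21}. Dubrovin, Valeri and Yang \cite[Theorem~1.4]{DVY} extended it to all affine algebras and all vertices of the Dynkin diagram. In these works $\Lambda$ is the principal cyclic element, and the answer is a sum of $(N-1)!$ traces in the adjoint representation. The extension to the generalized DS hierarchies \cite{dGHM,DSKV,DSJKV} is posed as a problem at the end of \cite[Section~2]{DVY}. As far as we know, it has been available only for some families of type $A$, such as the $n$-wave, nonlinear Schr\"odinger and constrained KP hierarchies \cite{D18,FY,FYZ}.

For $s\in S_N$, with $s_{N+1}=s_1$, and for $X_1,\dots,X_N\in\g$, put
\[
P_s=\prod_{j=1}^N\frac1{\lambda_{s_j}-\lambda_{s_{j+1}}},\qquad
L_s(X_1,\dots,X_N)=\big(X_{s_1}\big|[X_{s_2},[\dots,[X_{s_{N-1}},X_{s_N}]\dots]]\big).
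\]
Let $S_N^\circ$ be the set of the $(N-2)!$ permutations with $s_1=N-1$ and $s_N=N$, and define
\begin{equation}\label{eq:Phi}
\Phi_N=-\sum_{s\in S_N^\circ}P_sL_s.
\end{equation}
In particular, $\Phi_2(X_1,X_2)=(X_1|X_2)/(\lambda_1-\lambda_2)^2$. Rational functions are expanded in the region $|\lambda_1|>\dots>|\lambda_N|$, that is, in the field $\mb C((\lambda_N^{-1}))\cdots((\lambda_1^{-1}))$. We denote by $\pi$ the projection that keeps only the monomials $\prod_j\lambda_j^{-Tk_j-1}$ with all $k_j\geq0$. Our first result holds for every Lax datum.

\begin{Theorem}\label{thm:main}
\begin{enumerate}[$(a)$]
\item The flows \eqref{eq:flows} commute and preserve $\mc W$. The elements $\Omega_{a,b}$ belong to $\mc W$ and form a tau-structure.
\item For all $N\geq2$ and $a_1,\dots,a_N\in\mf a$,
\begin{equation}\label{eq:main}
F_{a_1,\dots,a_N}=\pi\,\Phi_N\big(R_{a_1}(\lambda_1),\dots,R_{a_N}(\lambda_N)\big).
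\end{equation}
For $N\geq3$, the series to which $\pi$ is applied has no poles on the diagonals $\lambda_i=\lambda_j$, and so does not depend on the region of expansion.
\item Let $\varrho$ be a finite-dimensional representation of $\g$ with $\tr\varrho(X)\varrho(Y)=I\cdot(X|Y)$. Then, with $C_N$ the cyclic group,
\begin{equation}\label{eq:trace}
I\cdot F_{a_1,\dots,a_N}=-\pi\sum_{s\in S_N/C_N}P_s\,\tr\big(\varrho(R_{a_{s_1}}(\lambda_{s_1}))\cdots\varrho(R_{a_{s_N}}(\lambda_{s_N}))\big).
\end{equation}
\end{enumerate}
\end{Theorem}

The right-hand sides do not change if all resolvents are conjugated by $\e^{\ad\nu}$, so they can be computed in any gauge. For the principal cyclic element and $\varrho=\ad$, formula \eqref{eq:trace} is the theorem of \cite{DVY}. The extra term that appears there for $N=2$ contains no negative powers of $\lambda_2$ in our region, and is killed by $\pi$.

Choose a basis of $\mf a$ and let $t_a$ be the corresponding times. A formal solution of the hierarchy is a homomorphism $\mc W\to\mb C[[x,{\bf t}]]$ that carries $\p$ and $\p_a$ to $\p/\p x$ and $\p/\p t_a$. Part $(a)$ and the formal Poincar\'e lemma give the following consequence.

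\begin{Corollary}
Every formal solution has a tau-function $\tau$ with $\p^2\log\tau/\p t_a\p t_b=\Omega_{a,b}$. Its logarithmic derivatives of order $N\geq2$ in the times are the coefficients of \eqref{eq:main}, evaluated on the solution.
\end{Corollary}

We now single out the data that define generalized DS hierarchies.

\begin{Definition}\label{def:graded}
A Lax datum is \emph{graded} if there is a derivation $D=h\lambda\p_\lambda+\ad\rho$, where $h\in\mb Q_{>0}$, $\rho\in\g_{\bar0}$ and $\ad\rho$ is diagonalizable with rational eigenvalues, whose eigenspaces $\tg^j$ satisfy
\begin{equation}\label{eq:graded}
\Lambda\in\tg^p\ \text{ for some }p>0,\qquad Q\subset\tg^{<p},\qquad \tg_{<0}\subset\tg^{<0}.
\end{equation}
In this case we put $\mf k=\Ker(\ad\Lambda)^{\dim\g}$ and denote by $\mf z$ the center of $\mf k$.
\end{Definition}

We do not require $\Lambda$ to be regular or semisimple. The definition covers the hierarchies of types I and II of \cite{dGHM}, and the hierarchies on classical affine $\mc W$-algebras built in \cite{DSKV,DSJKV} from cyclic and quasi-cyclic elements; see Section~\ref{sec:examples}.

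\begin{Theorem}\label{thm:graded}
For a graded Lax datum, every element of $\mf z$ is the vacuum value of a resolvent, and Theorem~\ref{thm:main} applies to $\mf a=\mf z^{\geq0}$. If $N\geq3$ and each $a_j\in\mf z$ is homogeneous with $0\leq\deg a_j<hT$, then $\pi$ in \eqref{eq:main} may be replaced by the finite average
\[
f\longmapsto T^{-N}\sum_{n\in(\mb Z/T\mb Z)^N}\epsilon^{n_1+\dots+n_N}f(\epsilon^{n_1}\lambda_1,\dots,\epsilon^{n_N}\lambda_N).
\]
In particular, it may be omitted when $T=1$.
\end{Theorem}

Formula \eqref{eq:main} is shorter than \eqref{eq:trace}, and one may ask how far this can go. By a \emph{formula of length $M$} we mean an identity of differential polynomials
\begin{equation}\label{eq:length}
F_{a_1,\dots,a_N}=\pi\sum_{i=1}^Mf_i(\lambda_1,\dots,\lambda_N)\,B_i\big(R_{a_1}(\lambda_1),\dots,R_{a_N}(\lambda_N)\big),
\end{equation}
where $f_i\in\mb C(\lambda_1,\dots,\lambda_N)$ and the $B_i$ are arbitrary $N$-linear forms on $\g$. For $k\in(\mb Z/T\mb Z)^N$, let $d(k)$ be the dimension of the span of the forms $L_s$, $s\in S_N^\circ$, restricted to $\g_{k_1}\times\dots\times\g_{k_N}$.

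\begin{Theorem}\label{thm:optimal}
Let $\g$ be simple and let the Lax datum be graded. For $N\geq3$ and any non-zero $a_1,\dots,a_N\in\mf z^{\geq0}$, the least length of a formula \eqref{eq:length} is
\[
M_N=\max_{k\in(\mb Z/T\mb Z)^N}d(k).
\]
The same is true if the $R_{a_j}$ are replaced by $\e^{\ad\nu}R_{a_j}$, where $\nu\in\mc A\otimes\mf n$ vanishes at $q=0$, for instance by the resolvents in a DS gauge.
\end{Theorem}

Thus the optimal length depends only on $(\g,\sigma)$ and $N$. Let $\cod_n(\g)$ be the $n$-th codimension of $\g$, that is, the dimension of the space of multilinear Lie polynomials in $n$ variables modulo those that vanish on $\g$.

\begin{Corollary}\label{cor:optimal}
We have $M_N\leq\min\{(N-2)!,\ (\max_{\bar k}\dim\g_{\bar k})^N\}$. If $T=1$, then
\[
M_N=\cod_{N-1}(\g),\qquad\lim_{N\to\infty}M_N^{1/N}=\dim\g,
\]
and $M_N=(N-2)!$ for $\g=\mf{sl}_n$ with $N\leq2n$.
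\end{Corollary}

So the number of terms in \eqref{eq:main} is the best bound that is uniform in $\g$, while for a fixed $\g$ exponentially many terms suffice.

In Section~\ref{sec:method} we prove Theorems~\ref{thm:main} and~\ref{thm:graded}. We start there from an $N$-point formula for arbitrary splittings (Theorem~\ref{thm:split}), which does not need a rational dependence on the spectral parameter. Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:ham} relates the tau-structure to the Hamiltonians.

\section{The matrix-resolvent method for an arbitrary Lax operator}\label{sec:method}

\subsection{Tau-structures for split Lie algebras}

Let $\mf L=\mf L_+\oplus\mf L_-$ be a Lie algebra written as a direct sum of two subalgebras as a vector space, with projections $\pr_\pm\colon X\mapsto X_\pm$. In this subsection $\omega$ is any 2-cocycle on $\mf L$, with values in a vector space $B$, that vanishes on $\mf L_+$ and on $\mf L_-$. Thus $\omega$ is skew-symmetric and
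\begin{equation}\label{eq:cocycle}
\omega([Z,X],Y)+\omega(X,[Z,Y])=\omega(Z,[X,Y]).
\end{equation}
Define multilinear maps $\Gamma_N$ by $\Gamma_2(X_1,X_2)=\omega((X_1)_+,X_2)$ and
\begin{equation}\label{eq:Gamma}
\Gamma_N(X_1,\dots,X_N)=\sum_{j=2}^N\Gamma_{N-1}\big(X_2,\dots,[(X_1)_+,X_j],\dots,X_N\big).
\end{equation}
Put $\Pi_{ij}=\pr_-$ if $i<j$, and $\Pi_{ij}=-\pr_+$ if $i>j$.

\begin{Lemma}\label{lem:comb}
For all $X_1,\dots,X_N\in\mf L$,
\begin{equation}\label{eq:comb}
\Gamma_N(X_1,\dots,X_N)=\sum_{s\in S_{N-1}}\omega\big(X_{s_1},\,\Pi_{s_1s_2}\ad X_{s_2}\,\Pi_{s_2s_3}\cdots\ad X_{s_{N-1}}\,\Pi_{s_{N-1}N}X_N\big).
\end{equation}
\end{Lemma}

\begin{proof}
For $N=2$ both sides equal $\omega((X_1)_+,(X_2)_-)$. For the inductive step, put $Z=\ad(X_1)_+$. Since $Z$ preserves $\mf L_+$ and $\ad(X_1)_-$ preserves $\mf L_-$, for distinct $i,j>1$ we have
\begin{equation}\label{eq:insert}
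\Pi_{ij}Z-Z\Pi_{ij}=-\pr_+Z\,\pr_-=\Pi_{i1}\ad X_1\,\Pi_{1j}.
\end{equation}
Take a term $\omega(X_u,Y)$ of the formula for $\Gamma_{N-1}(X_2,\dots,X_N)$, and apply $Z$ to each argument in turn. Move $Z$ to the left inside $Y$ using \eqref{eq:insert}. This produces the terms of \eqref{eq:comb} in which the index $1$ is inserted between two consecutive indices. By \eqref{eq:cocycle}, what remains is
\[
\omega(ZX_u,Y)+\omega(X_u,ZY)=\omega((X_1)_+,[X_u,Y])=\omega(X_1,\Pi_{1u}[X_u,Y]),
\]
which is the term with the index $1$ in front. Each permutation arises exactly once.
\end{proof}

\begin{Theorem}\label{thm:split}
Let $\p_i$ be commuting derivations of $\mf L$ that preserve $\mf L_\pm$, and suppose that they act on $B$ so that $\omega$ obeys the Leibniz rule. Let $R_i\in\mf L$ satisfy
\begin{equation}\label{eq:AKS}
[R_i,R_j]=0,\qquad\p_iR_j=[(R_i)_+,R_j].
\end{equation}
Then $\Omega_{i,j}=\omega((R_i)_+,R_j)-\frac12\omega(R_i,R_j)$ is a tau-structure. For $N\geq3$,
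\[
\p_{i_1}\cdots\p_{i_{N-2}}\Omega_{i_{N-1},i_N}=\Gamma_N(R_{i_1},\dots,R_{i_N}),
\]
where $\Gamma_N$ is given by \eqref{eq:comb}.
\end{Theorem}

\begin{proof}
The identity $\omega(X_+,Y)-\omega(Y_+,X)=\omega(X,Y)$ shows that $\Omega_{i,j}$ is symmetric. By \eqref{eq:cocycle}, $\p_k\omega(R_i,R_j)=\omega((R_k)_+,[R_i,R_j])=0$. The formula for the derivatives now follows from \eqref{eq:Gamma} and \eqref{eq:AKS} by induction. Finally, with $Y=(X_3)_-$, formula \eqref{eq:comb} reads
\[
\Gamma_3(X_1,X_2,X_3)=\omega(X_1,[X_2,Y]_-)-\omega(X_2,[X_1,Y]_+).
\]
Hence
\[
\Gamma_3(X_1,X_2,X_3)-\Gamma_3(X_2,X_1,X_3)=\omega(X_1,[X_2,Y])-\omega(X_2,[X_1,Y])=\omega([X_1,X_2],Y),
\]
and therefore $\p_i\Omega_{j,k}=\p_j\Omega_{i,k}$.
\end{proof}

For loop algebras a suitable cocycle always exists, namely that of Tate \cite{Tate}.

\begin{Proposition}\label{prop:Tate}
Let $\mf L$ be a finite direct sum of twisted loop algebras. Take any splitting such that $\mf L_{<-m}\subset\mf L_-\subset\mf L_{<m}$ for some $m$, where the subscripts bound the degree in $\lambda$. Then
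\[
\omega(X,Y)=\tr(\pr_+\ad X\,\pr_-\ad Y-\pr_+\ad Y\,\pr_-\ad X)
\]
is a $2$-cocycle that vanishes on $\mf L_+$ and on $\mf L_-$. For this cocycle,
\[
\Gamma_N(X_1,\dots,X_N)=-\sum_{s\in S_N/C_N}\tr\big(\ad X_{s_1}\Pi_{s_1s_2}\cdots\ad X_{s_N}\Pi_{s_Ns_1}\big).
\]
\end{Proposition}

\begin{proof}
The operator $\pr_+\ad X\,\pr_-$ has finite rank, because it kills a subspace of finite codimension in $\mf L_-$. All the traces contain such a factor if we choose representatives with $s_1=N$, so they are defined. Put $A_X=\pr_+\ad X\,\pr_+$. Then $K(X,Y)=A_{[X,Y]}-[A_X,A_Y]$ has finite rank and trace $\omega(X,Y)$. By the Jacobi identity, the cyclic sum of $K([X,Y],Z)$ equals that of $[A_Z,K(X,Y)]$, and so has trace zero. Thus $\omega$ is a cocycle. It vanishes on $\mf L_\pm$, since $\pr_\mp\ad X\,\pr_\pm=0$ for $X\in\mf L_\pm$.

The formula for $\Gamma_2$ is immediate. The inductive step follows from \eqref{eq:insert} as in Lemma~\ref{lem:comb}. This time the remainder is the trace of the commutator of $Z$ with an operator of finite rank, which is zero.
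\end{proof}

Applying Theorem~\ref{thm:split} to $\mf L[[{\bf t}]]$, we obtain a tau-function and a closed $N$-point formula for every formal solution of \eqref{eq:AKS} with such a splitting. This includes splittings with several poles, as used for negative flows, and splittings given by an elliptic curve.

\subsection{The rational kernel}

\begin{Lemma}\label{lem:Phi}
For $N\geq3$, with $\Phi_{N-1}$ taken in the variables $\lambda_2,\dots,\lambda_N$, we have
\begin{equation}\label{eq:rec}
\Phi_N(X_1,\dots,X_N)=\sum_{j=2}^N\frac{\Phi_{N-1}(X_2,\dots,[X_1,X_j],\dots,X_N)}{\lambda_1-\lambda_j}.
\end{equation}
For $N\geq2$ and $\varrho$ as in Theorem~\ref{thm:main}$(c)$,
\begin{equation}\label{eq:DDM}
I\cdot\Phi_N(X_1,\dots,X_N)=-\sum_{s\in S_N/C_N}P_s\tr\big(\varrho(X_{s_1})\cdots\varrho(X_{s_N})\big).
\end{equation}
Moreover, $\Phi_N$ is symmetric under permutations of the pairs $(X_j,\lambda_j)$.
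\end{Lemma}

\begin{proof}
Fix a term of $\Phi_{N-1}$. In its nested commutator, replacing $X_j$ by $[X_1,X_j]$ gives the commutator with $X_1$ inserted just before $X_j$, minus the one with $X_1$ inserted just after $X_j$. For the last entry only the first of these occurs. For the first entry only the second occurs, by invariance of the form. Hence the insertion of $X_1$ between consecutive entries $X_u$ and $X_v$ acquires the factor
\[
\frac1{\lambda_1-\lambda_v}-\frac1{\lambda_1-\lambda_u}=\frac{\lambda_u-\lambda_v}{(\lambda_u-\lambda_1)(\lambda_1-\lambda_v)}.
\]
This factor inserts the index $1$ between $u$ and $v$ in $P_s$, which proves \eqref{eq:rec}. The same computation, read cyclically, shows that the right-hand side of \eqref{eq:DDM} satisfies \eqref{eq:rec}. The two sides of \eqref{eq:DDM} agree for $N=2$, and hence for all $N$.

By invariance of the form, the difference between $\Phi_N$ and a permuted copy can be written as $(X_N|E(X_1,\dots,X_{N-1}))$. Here $E$ is a multilinear Lie polynomial over $\mb C(\lambda_1,\dots,\lambda_N)$ that does not depend on $\g$. By \eqref{eq:DDM}, $E$ vanishes on every $\mf{gl}_n$, so $E=0$.
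\end{proof}

\begin{Proposition}\label{prop:residue}
For the splitting $\tg=\tg_{\geq0}\oplus\tg_{<0}$ and the cocycle \eqref{eq:omega}, we have
\[
\Gamma_N(X_1,\dots,X_N)=\Res_{\lambda_N}\cdots\Res_{\lambda_1}\Phi_N\big(X_1(\lambda_1),\dots,X_N(\lambda_N)\big)
\]
for all $X_1,\dots,X_N\in\mc A\otimes\tg$.
\end{Proposition}

\begin{proof}
In our region, $\Res_{\lambda_1}X(\lambda_1)/(\lambda_1-\lambda_j)=X_+(\lambda_j)$. Differentiating in $\lambda_j$ gives the case $N=2$. The same identity turns \eqref{eq:rec} into \eqref{eq:Gamma}.
\end{proof}

\subsection{From resolvents to the tau-structure}

The next lemma replaces the usual dressing argument. It is the reason why no assumption on $\Lambda$ is needed. Let $\mc B$ be an algebra of differential polynomials, and let $\mc B_+$ be the ideal of those without constant term.

\begin{Lemma}\label{lem:unique}
Let $\ell\in\Lambda+\mc B_+\otimes\tg$. If $X\in\mc B_+\otimes\tg$ and $[\p+\ell,X]=0$, then $X=0$.
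\end{Lemma}

\begin{proof}
Suppose that $X\neq0$, and let $X'$ be its part of lowest polynomial degree, which is at least $1$. Then $\p X'=-\ad\Lambda\,X'$. Put $\chi(z,\lambda)=\det(z+\ad\Lambda(\lambda))\in\mb C[z,\lambda]$. Since $\p$ commutes with $\ad\Lambda$, the Cayley--Hamilton theorem gives $\chi(\p,\lambda)X'=0$. Taking the highest power of $\lambda$, we find a non-zero polynomial in $\p$ that kills a non-zero element of $\mc B_+$. This is impossible, because $\p$ is injective on $\mc B_+$ and raises the total number of derivatives by one.
\end{proof}

It follows that $R_{\lambda^Ta}=\lambda^TR_a$ and $[R_a,R_b]=R_{[a,b]}$. In particular, the resolvents $R_a$, $a\in\mf a$, commute.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\Lambda+q$. The element $[(R_a)_+,\mc L]=-[(R_a)_-,\mc L]$ has no negative powers of $\lambda$, so it equals $-[(R_a)_-,\ell]_+$. It lies in $\mc A\otimes Q$ by \eqref{eq:datum}, and it vanishes at $q=0$ because $a_-=0$. Hence \eqref{eq:flows} defines a derivation $\p_a\colon\mc A\to\mc A_+$ commuting with $\p$.

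Applying $\p_a$ to $[\mc L,R_b]=0$ shows that $\p_aR_b-[(R_a)_+,R_b]$ is a resolvent. Its vacuum value is $-[a,b]=0$, so Lemma~\ref{lem:unique} gives
\begin{equation}\label{eq:dR}
\p_aR_b=[(R_a)_+,R_b].
\end{equation}
Together with $[R_a,R_b]_+=0$, this yields $\p_a(R_b)_+-\p_b(R_a)_+=[(R_a)_+,(R_b)_+]$. Hence $[\p_a,\p_b]\mc L=0$, and the flows commute.

By \eqref{eq:cocycle} we have $\p\,\omega(R_a,R_b)=-\omega(\ell,[R_a,R_b])=0$. So $\omega(R_a,R_b)$ is a constant, equal to $\omega(a,b)=0$. Theorem~\ref{thm:split}, with $\mf L=\mc A\otimes\tg$ and $B=\mc A$, now shows that \eqref{eq:Omega} is a tau-structure and that
\[
\Omega_{a_1,\dots,a_N}=\Gamma_N(R_{a_1},\dots,R_{a_N}).
\]
Replacing $a_j$ by $\lambda^{Tk_j}a_j$ and using Proposition~\ref{prop:residue}, we obtain \eqref{eq:main}. Formula \eqref{eq:trace} follows from \eqref{eq:DDM}.

For gauge invariance, let $\mc B$ be the algebra of differential polynomials in $q$ and in an independent $\mf n$-valued variable $\nu$. By \eqref{eq:datum}, the rule $\varphi(\mc L)=\e^{\ad\nu}\mc L$ defines a homomorphism of differential algebras $\varphi\colon\mc A\to\mc B$, and $\mc W=\{w\in\mc A\mid\varphi(w)=w\}$. Lemma~\ref{lem:unique} gives $\varphi(R_a)=\e^{\ad\nu}R_a$. Since $\nu$ does not depend on $\lambda$, the map $\e^{\ad\nu}$ preserves the splitting and $\omega$. Hence $\Omega_{a,b}\in\mc W$. If we set $\p_a\nu=0$, we also get $\p_a\varphi(\mc L)=\varphi(\p_a\mc L)$. Thus $\p_a\varphi=\varphi\p_a$, and $\p_a$ preserves $\mc W$.

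Finally, let $N\geq3$. By \eqref{eq:rec} and symmetry, $\Phi_N$ has at most a simple pole along $\lambda_i=\lambda_j$, and the residue contains $X_i$ and $X_j$ only through $[X_i,X_j]$. The resolvents commute. Therefore
\[
\prod_{i<j}(\lambda_i-\lambda_j)\cdot\Phi_N\big(R_{a_1}(\lambda_1),\dots,R_{a_N}(\lambda_N)\big)\in\mc A[[\lambda_1^{-1},\dots,\lambda_N^{-1}]][\lambda_1,\dots,\lambda_N]
\]
vanishes on all diagonals, and is divisible by $\prod_{i<j}(\lambda_i-\lambda_j)$ in this ring.
\end{proof}

\subsection{Resolvents of graded Lax data}

Let the datum be graded. The invariant form $\kappa(X,Y)=\Res_\lambda\lambda^{-1}(X|Y)$ pairs $\tg_k\cap\tg^j$ non-degenerately with $\tg_{-k}\cap\tg^{-j}$. So \eqref{eq:graded} implies
\begin{equation}\label{eq:compat}
\tg^{\geq0}\subset\tg_{\geq0},\qquad\tg_{>0}\subset\tg^{>0}.
\end{equation}
The algebra $\tg$ has dimension $\dim\g$ over $\mb C((\lambda^{-T}))$. Fitting's lemma gives
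\[
\tg=\mf k\oplus\mf m,\qquad\mf m=\im(\ad\Lambda)^{\dim\g}.
\]
Both summands are graded by $D$, the first is a subalgebra containing $\Lambda$, and $\ad\Lambda\colon\mf m^j\to\mf m^{j+p}$ is bijective.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
As in \cite{DS,DSJKV}, there are $U\in\mc A_+\otimes\mf m^{<0}$ and $H\in\mc A_+\otimes\mf k^{<p}$ such that
\begin{equation}\label{eq:dressing}
\e^{\ad U}\mc L=\p+\Lambda+H.
\end{equation}
Indeed, in degree $j<p$ this equation expresses $H^j+[\Lambda,U^{j-p}]$ through $q$ and the components of $U$ of degree greater than $j-p$. So it can be solved by descending induction. For $a\in\mf z$, the element
\begin{equation}\label{eq:Ra}
R_a=\e^{-\ad U}a
\end{equation}
is a resolvent with vacuum value $a$. By \eqref{eq:compat}, $\mf z^{\geq0}\subset\tg_{\geq0}$, so we may take $\mf a=\mf z^{\geq0}$.

The average in the theorem keeps the monomials whose exponents are all congruent to $-1$ modulo $T$. By symmetry, it suffices to show that $\lambda_1^{Tk-1}$ does not occur in $\Phi_N(R_{a_1}(\lambda_1),\dots,R_{a_N}(\lambda_N))$ for $k\geq1$. By \eqref{eq:rec}, its coefficient is
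\[
\sum_{j=2}^N\Phi_{N-1}\big(R_{a_2}(\lambda_2),\dots,[Z,R_{a_j}](\lambda_j),\dots,R_{a_N}(\lambda_N)\big),\qquad Z=(\lambda^{-Tk}R_{a_1})_+.
\]
Since $\deg a_1<hT$, we have $Z\in\mc A\otimes\tg^{<0}$. By \eqref{eq:compat}, $Z$ does not depend on $\lambda$. The sum vanishes because $\Phi_{N-1}$ is $\g$-invariant.
\end{proof}

\begin{Remark}
Two-point functions of the form \eqref{eq:Omega} are known. They occur for the generalized DS hierarchies with semisimple $\Lambda$ in \cite{Mir}, and for splittings with a compatible cocycle in \cite{TU}; see also \cite{LWZZ}. The insertion argument in Lemma~\ref{lem:Phi} follows \cite{BDY16,BDY21}, and \eqref{eq:rec} is the familiar recursion for correlators of currents \cite{FZ}. Identity \eqref{eq:DDM} is the colour decomposition of Del Duca, Dixon and Maltoni \cite{DDM}, applied to the factors $P_s$. The trace formula in Proposition~\ref{prop:Tate} is modelled on the expansion of the logarithm of a Toeplitz determinant; see \cite{CW} for the relation of such determinants to DS tau-functions.
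\end{Remark}

\section{The shortest formula}\label{sec:optimal}

In this section $\g$ is simple, the Lax datum is graded, and $N\geq3$. We show that the resolvents move freely enough to determine the part of \eqref{eq:length} that $\pi$ can see. The problem then becomes one of linear algebra.

\subsection{Resolvents with prescribed values}

\begin{Lemma}\label{lem:jets}
Let $m\geq1$ and $V_0\in\tg_{\leq-m}$. There is $q(x)\in Q[[x]]$ such that $R_a|_{x=0}=\e^{\ad V_0}a$ for all $a\in\mf z$. If $r$ is the degree of $\Lambda$ in $\lambda$, then $(\p^nq)(0)=0$ whenever $(n+1)r<m$.
\end{Lemma}

\begin{proof}
Solve the equation
\[
\p V=\frac{\ad V}{\e^{\ad V}-1}\big(\e^{\ad V}\Lambda-\Lambda\big)_-
\]
recursively for $V=\sum_{n\geq0}V_nx^n\in\tg_{<0}[[x]]$, with the given $V_0$. Then
\[
\e^{\ad V}(\p+\Lambda)=\p+\Lambda+q,\qquad q=\big(\e^{\ad V}\Lambda-\Lambda\big)_+.
\]
Since $[V,Y]_+=[V,Y_+]_+$ for all $Y$, repeated use of \eqref{eq:datum} gives $q\in Q[[x]]$. By induction on $n$, we have $V_n\in\tg_{\leq nr-m}$, and the coefficient of $x^n$ in $\e^{\ad V}\Lambda-\Lambda$ lies in $\tg_{\leq(n+1)r-m}$. This proves the last claim.

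Evaluate $U$ and $H$ from \eqref{eq:dressing} on $q(x)$. Since $\tg_{<0}\subset\tg^{<0}$, the Baker--Campbell--Hausdorff formula gives $\e^{\ad U}\e^{\ad V}=\e^{\ad S}$ with $S\in\tg^{<0}[[x]]$. Thus $\e^{\ad S}(\p+\Lambda)=\p+\Lambda+H$.

Write $S=S_{\mf k}+S_{\mf m}$, and suppose that $S_{\mf m}$ has a non-zero top component $S_{\mf m}^j$. The difference $\e^{\ad S}(\p+\Lambda)-\e^{\ad S_{\mf k}}(\p+\Lambda)$ lies in $\mf k[[x]]$. But its component of degree $j+p$ is the non-zero element $[S_{\mf m}^j,\Lambda]$ of $\mf m[[x]]$, a contradiction. Hence $S\in\mf k[[x]]$, and $\e^{\ad S}$ fixes $\mf z$. By \eqref{eq:Ra}, $R_a=\e^{\ad V}a$.
\end{proof}

\subsection{Uniqueness of the kernel}

A \emph{kernel} is an element $\Psi=\sum_if_iB_i$ of $\mb C(\lambda_1,\dots,\lambda_N)\otimes(\g^{\otimes N})^*$. For $k\in(\mb Z/T\mb Z)^N$, let $B|_k$ be the form that equals $B$ on $\g_{k_1}\times\dots\times\g_{k_N}$ and is zero on all other products of eigenspaces. Put
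\[
f^{[k]}=T^{-N}\sum_{n\in(\mb Z/T\mb Z)^N}\epsilon^{\sum_jn_j(k_j+1)}f(\epsilon^{n_1}\lambda_1,\dots,\epsilon^{n_N}\lambda_N),\qquad
\overline\Psi=\sum_{i,k}f_i^{[k]}\,B_i|_k.
\]
For $Y_1,\dots,Y_N\in\tg$, abbreviate $\Psi(Y_1(\lambda_1),\dots,Y_N(\lambda_N))$ to $\Psi(Y_1,\dots,Y_N)$. Then $\overline\Psi(Y_1,\dots,Y_N)$ is the part of $\Psi(Y_1,\dots,Y_N)$ in which all exponents are congruent to $-1$ modulo $T$.

\begin{Proposition}\label{prop:rigid}
Let $a_1,\dots,a_N\in\mf z$ be non-zero, and let $\nu\in\mc A_+\otimes\mf n$. Then
\[
\pi\,\Psi\big(\e^{\ad\nu}R_{a_1},\dots,\e^{\ad\nu}R_{a_N}\big)=0
\]
if and only if $\overline\Psi=0$.
\end{Proposition}

\begin{proof}
The condition is clearly sufficient. For the converse, put $z_j=\lambda_j^T$ and define a linear functional on $\tg^{\otimes N}$ by
\[
\psi(Y_1\otimes\dots\otimes Y_N)=\Res_{\lambda_N}\cdots\Res_{\lambda_1}\Psi(Y_1,\dots,Y_N).
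\]
If the degrees of the $Y_j$ in $\lambda$ are bounded from above, this value depends on only finitely many of their coefficients.

Choose $m$ so large that $\nu$ vanishes at $x=0$ on all the functions $q(x)$ of Lemma~\ref{lem:jets}. The hypothesis then gives
\begin{equation}\label{eq:vanish}
\psi\big(z^n\,\e^{\ad V_0}a_1\otimes\dots\otimes\e^{\ad V_0}a_N\big)=0,\qquad V_0\in\tg_{\leq-m},\quad n\in\mb Z_{\geq0}^N.
\end{equation}
Write $(\ad X)_j$ for the action of $X$ on the $j$-th factor, and put $\Delta(X)=\sum_j(\ad X)_j$. Let $\mc S$ be the smallest subspace of $\tg^{\otimes N}$ that contains $a_1\otimes\dots\otimes a_N$ and is stable under $z_1,\dots,z_N$ and all $\Delta(X)$ with $X\in\tg_{\leq-m}$. In \eqref{eq:vanish} take $\e^{V_0}=\e^{t_1X_1}\cdots\e^{t_lX_l}$. The left-hand side is a polynomial in $t_1,\dots,t_l$, and its coefficient of $t_1\cdots t_l$ is zero. Hence $\psi$ vanishes on $\mc S$.

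We next separate the factors. Fix $j$, and let $e_i$ be the elementary symmetric polynomials in the $z_l$ with $l\neq j$. For $X\in\tg_{\leq-m}$,
\[
\sum_{i=0}^{N-1}(-1)^ie_i\,\Delta(\lambda^{-Ti}X)=\theta_j\,(\ad X)_j,\qquad\theta_j=\prod_{l\neq j}(1-z_l/z_j).
\]
So $\mc S$ is stable under $\theta_j(\ad X)_j$. Consider elements
\begin{equation}\label{eq:Y}
Y_j=\ad X_{j,1}\cdots\ad X_{j,r_j}\,a_j,\qquad r_j\geq1,\quad X_{j,i}\in\tg_{\leq-m},
\end{equation}
and put $\theta=\prod_j\theta_j^{r_j}$. Then $z^n\theta\,Y_1\otimes\dots\otimes Y_N\in\mc S$ for all $n\in\mb Z^N_{\geq0}$. We may replace $X_{j,1}$ by $\lambda^{-Ti}X_{j,1}$ with any $i\geq0$, and this does not change $\theta$. So the same holds for all $n\in\mb Z^N$.

It follows that every coefficient of $\theta\,\overline\Psi(Y_1,\dots,Y_N)$ is zero. These series lie in a field and $\theta\neq0$, so $\overline\Psi(Y_1,\dots,Y_N)=0$.

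Over $\mb C((\lambda^{-1}))$, the subspace $\tg_{\leq-m}$ spans the simple Lie algebra $\g((\lambda^{-1}))$. For fixed $j$, the elements \eqref{eq:Y} therefore span a non-zero ideal, which is the whole algebra. Hence $\overline\Psi=0$.
\end{proof}

\subsection{Counting terms}

\begin{Lemma}\label{lem:indep}
If $k_1+\dots+k_N=0$ in $\mb Z/T\mb Z$, then the functions $P_s^{[k]}$, $s\in S_N^\circ$, are linearly independent over $\mb C$.
\end{Lemma}

\begin{proof}
Put $\lambda_j=1+ty_j$ and let $t\to0$. Then $t^NP_s(\epsilon^{n_1}\lambda_1,\dots,\epsilon^{n_N}\lambda_N)$ tends to zero unless all $n_j$ are equal. Since $P_s$ is homogeneous of degree $-N$, we obtain $t^NP_s^{[k]}\to T^{1-N}P_s(y)$. It thus suffices to treat the $P_s$ themselves.

After removing the common factor $(\lambda_N-\lambda_{N-1})^{-1}$, they become $\prod_{j<N}(\lambda_{s_j}-\lambda_{s_{j+1}})^{-1}$. For $i\leq N-2$, the residue at $\lambda_i=\lambda_{N-1}$ kills the products with $s_2\neq i$. Up to sign, it turns the others into the distinct products of the same kind without the variable $\lambda_i$. The claim follows by induction on $N$.
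\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:rigid}, a kernel $\Psi=\sum_{i=1}^Mf_iB_i$ gives a formula \eqref{eq:length}, in any of the gauges considered, if and only if $\overline\Psi=\overline{\Phi}_N$. Explicitly, this means that
\begin{equation}\label{eq:blocks}
\sum_{i=1}^Mf_i^{[k]}\,B_i|_k=-\sum_{s\in S_N^\circ}P_s^{[k]}\,L_s|_k\qquad\text{for all }k.
\end{equation}
If $\sum_jk_j\neq0$, then $d(k)=0$, because the forms $L_s$ are $\sigma$-invariant. Otherwise Lemma~\ref{lem:indep} and \eqref{eq:blocks} show that each $L_s|_k$ is a linear combination of $B_1|_k,\dots,B_M|_k$. So $M\geq d(k)$ for every $k$.

Conversely, for each $k$ choose a basis $B_{k,1},\dots,B_{k,d(k)}$ of the span of the $L_s|_k$. Write the right-hand side of \eqref{eq:blocks} as $\sum_if_{k,i}B_{k,i}$, and put $f_{k,i}=0$ and $B_{k,i}=0$ for $i>d(k)$. Then $f_{k,i}^{[l]}=\delta_{k,l}f_{k,i}$ and $B_{k,i}|_l=\delta_{k,l}B_{k,i}$. Therefore
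\[
f_i=\sum_kf_{k,i},\qquad B_i=\sum_kB_{k,i},\qquad1\leq i\leq\max_kd(k),
\]
solve \eqref{eq:blocks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The upper bound is clear from the definition of $d(k)$. The $(N-2)!$ commutators occurring in the $L_s$ form a basis of the multilinear Lie polynomials in $X_1,\dots,X_{N-2},X_N$. Since the form is non-degenerate, $M_N=\cod_{N-1}(\g)$ for $T=1$. Giambruno, Regev and Zaicev \cite{GRZ} proved that $\lim_n\cod_n(\g)^{1/n}=\dim\g$ for every finite-dimensional complex simple Lie algebra.

Finally, a multilinear Lie identity of $\mf{sl}_n$ of degree at least $2$ also holds in $\mf{gl}_n$. The algebra of $n\times n$ matrices has no non-zero polynomial identity of degree less than $2n$. Hence $\cod_{N-1}(\mf{sl}_n)=(N-2)!$ for $N\leq2n$.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:optimal} concerns formulas of the shape \eqref{eq:length}. It is not a lower bound for arbitrary algorithms. For example, for $J\subset\{1,\dots,N-2\}$ and $u\in\{1,\dots,N-1\}\setminus J$, define
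\[
W_u(\varnothing)=\frac{X_N}{\lambda_u-\lambda_N},\qquad W_u(J)=\sum_{v\in J}\frac{[X_v,W_v(J\setminus\{v\})]}{\lambda_u-\lambda_v}.
\]
Then $\Phi_N=\big(X_{N-1}\big|W_{N-1}(\{1,\dots,N-2\})\big)/(\lambda_{N-1}-\lambda_N)$. This evaluates $\Phi_N$ with $(N-2)2^{N-3}$ brackets.
\end{Remark}

\section{Examples}\label{sec:examples}

\subsection{The hierarchies of de Groot, Hollowood and Miramontes}

Let ${\bf s}$ and ${\bf s}'$ be gradations of an affine Kac--Moody algebra such that $s_i\neq0$ implies $s_i'\neq0$. Realize the algebra so that ${\bf s}$ is the gradation by powers of $\lambda$. Then ${\bf s}'$ is given by a derivation $D$ as in Definition~\ref{def:graded}, and $\tg_{<0}\subset\tg^{<0}$. For any $\Lambda\in\tg^p$ with $p>0$, the choice
\[
Q=\tg_{\geq0}\cap\tg^{<p},\qquad\mf n=\tg_0\cap\tg^{<0}
\]
satisfies \eqref{eq:datum} by comparison of degrees, and gives a graded Lax datum.

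If $\Lambda$ lies in a Heisenberg subalgebra, then $\mf z$ is the center of $\Ker\ad\Lambda$, and \eqref{eq:flows} is the hierarchy of \cite{dGHM}. It is of type I if $\Lambda$ is regular and of type II otherwise. The case of \cite{DVY} is the one where ${\bf s}$ marks a single vertex, ${\bf s}'$ is principal, and $\Lambda$ is the cyclic element.

For the KdV hierarchy, $M_N$ is at most the number of independent invariants in $\mf{sl}_2^{\otimes N}$; such numbers are studied, in the context of amplitudes, in \cite{BPV}. This gives $M_{10}\leq603$, whereas \eqref{eq:trace} has $9!=362880$ terms.

\subsection{Classical affine $\mc W$-algebras}

Let $T=1$, and let $f$ be a non-zero nilpotent element of a simple Lie algebra $\g$. Let $\g=\bigoplus_{|j|\leq d}\g(j)$ be its Dynkin grading, with $f\in\g(-1)$ and $\g(d)\neq0$. Let $(f_1,f_2,E)$ be an integrable triple in the sense of \cite{DSJKV}, with $E\in\g(k)$ and $k\in\{d,d-\frac12\}$. In particular, $[E,\g(\geq1)]=0$, and the centralizer $\mf l^\perp$ of $E$ in $\g(\frac12)$ contains its orthogonal complement $\mf l$ for the form $(f|[\cdot,\cdot])$. Put
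\[
\Lambda=f+\lambda E,\qquad Q=\g(\geq0)\oplus[f,\mf l^\perp],\qquad\mf n=\mf l^\perp\oplus\g(\geq1).
\]
The space $Q$ is the annihilator of $\mf l\oplus\g(\geq1)$, which commutes with $E$. So $[\tg_{<0},\Lambda+q]_+=[\g,E]\subset Q$. The second condition in \eqref{eq:datum} follows from $[\mf n,E]=0$. Giving $\g(j)$ degree $-j$ and $\lambda$ degree $k+1$, we obtain a graded datum with $p=1$.

Here $\mc W$ is the classical affine $\mc W$-algebra $\mc W(\g,f)$, and $\mf k=\Ker\ad(f_1+\lambda E)$. The element $\Lambda$ is not semisimple when $f_2\neq0$. By \cite{DSJKV}, such a triple exists for all non-zero nilpotent orbits, apart from one in $G_2$, one in $F_4$ and five in $E_8$. Theorems~\ref{thm:main}, \ref{thm:graded} and~\ref{thm:optimal} apply to all the resulting hierarchies. We make no claim about the existence of hierarchies for the seven remaining orbits.

\subsection{The matrix nonlinear Schr\"odinger hierarchy}

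Let $\g=\mf{gl}_{m+n}$ with the trace form, and take $T=1$, $\mf n=0$ and
\[
\Lambda=\lambda J,\qquad J=\begin{pmatrix}1_m&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}0&u\\v&0\end{pmatrix}.
\]
The element $\Lambda$ is not regular unless $m=n=1$. Write $R=R_J=\sum_{k\geq0}R^{(k)}\lambda^{-k}$, and label the flow of $\lambda^kJ$ by $k$. Lemma~\ref{lem:unique} gives $R^2=R$. Together with $[\mc L,R]=0$, this yields
\[
R^{(0)}=J,\qquad R^{(1)}=q,\qquad R^{(2)}=\begin{pmatrix}-uv&-u_x\\v_x&vu\end{pmatrix}.
\]
The first flow is $\p_1=-\p$, and the second is $\p_2u=u_{xx}-2uvu$, $\p_2v=-v_{xx}+2vuv$. We find
\[
\Omega_{1,1}=-\tr uv,\qquad\Omega_{1,2}=\tr(u_xv-uv_x).
\]
For $N=3$, formula \eqref{eq:main} has a single term:
\[
F_{J,J,J}=-\frac{\tr\big(R(\lambda_1)[R(\lambda_2),R(\lambda_3)]\big)}{(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)}
=\frac{\tr\big(J[R^{(1)},R^{(2)}]\big)}{\lambda_1^2\lambda_2^2\lambda_3^2}+\cdots.
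\]
The leading coefficient is $\p\tr uv$, in agreement with $\p_1\Omega_{1,1}$.

\section{Hamiltonian structure and tau-structure}\label{sec:ham}

For a general Lax datum, the translation in $x$ need not be one of the flows \eqref{eq:flows}. Its role is played by the densities
\[
G_a=\omega(\Lambda+q,R_a),\qquad a\in\mf a.
\]
For the data of Section~\ref{sec:examples}, the Hamiltonians constructed in \cite{dGHM,DSKV,DSJKV} are the functionals $\int\kappa(a,H)\,{\rm d}x$, with $H$ as in \eqref{eq:dressing}. The following proposition extends the comparison made in \cite[Section~4.2]{DVY}; see also \cite{Mir} for semisimple $\Lambda$.

\begin{Proposition}
For every Lax datum, $G_a\in\mc W$ and
\begin{equation}\label{eq:tausym}
\p_aG_b=\p_bG_a=-\p\,\Omega_{a,b}.
\end{equation}
If the datum is graded and $a\in\mf z^j$ with $j\geq0$, then
\begin{equation}\label{eq:density}
G_a\equiv-\frac jh\,\kappa(a,H)\pmod{\p\mc A}.
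\end{equation}
\end{Proposition}

\begin{proof}
Put $\ell=\Lambda+q$. A gauge transformation sends $R_a$ to $\e^{\ad\nu}R_a$, and $\ell$ to $\e^{\ad\nu}\ell$ plus a term independent of $\lambda$. Hence $G_a\in\mc W$. Using $\p_a\ell=-\p(R_a)_++[(R_a)_+,\ell]$, together with \eqref{eq:dR} and \eqref{eq:cocycle}, we get
\[
\p_aG_b=-\omega\big(\p(R_a)_+,R_b\big)+\omega\big((R_a)_+,[\ell,R_b]\big)=-\p\,\Omega_{a,b}.
\]

For the second claim, put $\delta=\lambda\p_\lambda$, so that $G_a=\kappa([\delta,\mc L],R_a)$. We have $\e^{\ad U}\delta=\delta+Y$ with $Y\in\mc A\otimes\tg$. Since $a$ commutes with $\Lambda+H$,
\[
G_a=\kappa\big([\delta+Y,\p+\Lambda+H],a\big)=\kappa\big(\delta(\Lambda+H),a\big)-\p\,\kappa(Y,a).
\]
If $[X,a]=0$, then $\kappa([\rho,X],a)=0$, and so $h\,\kappa(\delta X,a)=\kappa(DX,a)=-j\,\kappa(X,a)$. Finally, $\kappa(\Lambda,a)=0$ because $p+j>0$.
\end{proof}

By \eqref{eq:tausym}, the tau-function can be normalized so that $\p^2\log\tau/\p x\,\p t_a=-G_a$. It is then unique up to a factor $\exp\big(c_0(x)+\sum_ac_at_a\big)$ with constants $c_a$. By \eqref{eq:density}, the $G_a$ with $\deg a>0$ are gauge-invariant densities of non-zero multiples of the Hamiltonians, and \eqref{eq:tausym} says that these densities are tau-symmetric.

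\end{document}
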